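# The real Waring rank of $X^2Y^2Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real rank of a real form of degree $d$ is the least number of $d$-th powers of real linear forms of which it is a linear combination. The sextic $X^2Y^2Z^2$ has complex rank $9$. Michałek, Moon, Sturmfels and Ventura showed that its real rank is at least $11$, and Carlini, Kummer, Oneto and Ventura showed that it is at most $13$. We prove that the real rank is $13$.

## 0. Introduction and notation

Let $K$ be $\mathbb R$ or $\mathbb C$, and let $F$ be a form of degree $d$ over $K$. The Waring rank $\operatorname{rk}_K(F)$ is the least $r$ for which there is an expression
$$F=w_1\ell_1^d+\dots+w_r\ell_r^d$$
with $w_i\in K$ and linear forms $\ell_i$ defined over $K$.

Consider a monomial $M=X_0^{a_0}\cdots X_n^{a_n}$ with $n\ge1$ and $1\le a_0\le\dots\le a_n$. Its complex rank is $\prod_{i\ge1}(a_i+1)$ (see [C–C–G], and [R–S] for equal exponents). The real rank is much less well understood. In two variables it is $a_0+a_1$ (see [B–C–G]). In any number of variables it equals the complex rank if and only if $a_0=1$ (see [C–K–O–V]). Upper bounds for the other monomials are given in [C–K–O–V] and [H–M].

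The monomial of least degree not covered by these exact results is $X^2Y^2Z^2$. The following bounds are known for it. The lower one is from [M–M–S–V] and the upper one is from [C–K–O–V].

**Theorem.** $11\le \operatorname{rk}_{\mathbb R}(X^2Y^2Z^2)\le 13$.

As far as we know, the exact value has remained open. Our first step is the elementary observation that all short decompositions, real or not, are supported on special cubic curves.

**Theorem A.** *Let $X^2Y^2Z^2=\sum_{i=1}^r w_i\ell_i^6$ over $\mathbb C$, with all summands non-zero and $r\le12$. Then the points of $\mathbb P^2$ corresponding to the $\ell_i$ lie on a cubic curve with equation $\alpha x^3+\beta y^3+\gamma z^3=0$.*

Over $\mathbb R$, this reduces the problem to one about divisors supported on the real locus of the Fermat cubic. Solving that problem gives the main result.

**Theorem B.** $\operatorname{rk}_{\mathbb R}(X^2Y^2Z^2)=13$.

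From a real decomposition with at most $12$ summands we obtain a divisor of degree $12$ supported on real points, together with a companion divisor of degree $3$. Three explicit rational functions have the same traces on the two divisors. We show that this is impossible. Traces were already used to exclude real decompositions in [C–K–O–V], where the trace form of a complete intersection is shown not to be positive definite. In our situation the traces need not vanish, and the obstruction is quantitative.

Section 1 contains the facts on apolarity that we need and the proof of Theorem A. Section 2 introduces the functions on the Fermat cubic. Section 3 proves the trace identities and shows that they cannot be satisfied. Section 4 proves Theorem B and derives a consequence for finite difference formulas.

### Notation

We write $T=K[x,y,z]$ for the coordinate ring of $\mathbb P^2$ and $T_j$ for its part of degree $j$. We set
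$$J:=(x^3,y^3,z^3)\subseteq T.$$
The linear form $aX+bY+cZ$ corresponds to the vector $(a,b,c)$ and to the point $[a,b,c]\in\mathbb P^2$.

Let $D=\sum n_iP_i$ be a divisor on a smooth complex curve, and let $f$ be a rational function regular on the support of $D$. The trace of $f$ on $D$ is
$$\operatorname{Tr}_D(f):=\sum n_if(P_i).$$

## 1. Apolar sets with few points

Let $\lambda\colon T_6\to K$ be the functional that gives the coefficient of $x^2y^2z^2$. By the multinomial theorem, an identity $X^2Y^2Z^2=\sum w_i\ell_i^6$ is equivalent, after multiplying all the $w_i$ by $90$, to
$$\lambda(\varphi)=\sum_{i=1}^r w_i\varphi(p_i)\qquad\text{for all }\varphi\in T_6,\tag{1.1}$$
where $p_i\in K^3$ is the vector corresponding to $\ell_i$.

**Definition 1.2.** A finite set $\Gamma=\{[p_1],\dots,[p_r]\}\subseteq\mathbb P^2(K)$ is *apolar* if (1.1) holds for some $w_1,\dots,w_r\in K$.

Thus $\operatorname{rk}_K(X^2Y^2Z^2)$ is the least cardinality of an apolar subset of $\mathbb P^2(K)$. The next statement is the classical Apolarity Lemma (see [I–K], Lemma 1.15) for our monomial.

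**Lemma 1.3.** *A finite set $\Gamma\subseteq\mathbb P^2(K)$ is apolar if and only if its homogeneous ideal $I_\Gamma$ is contained in $J$.*

*Proof.* Assume (1.1), and let $\varphi\in I_\Gamma$ have degree $j$. If $j\ge7$, then $\varphi\in J$, because $J$ contains all forms of degree at least $7$. If $j\le6$, then $\lambda(\varphi\psi)=0$ for every $\psi\in T_{6-j}$. Hence no divisor of $x^2y^2z^2$ occurs in $\varphi$, that is, $\varphi\in J$.

Conversely, if $I_\Gamma\subseteq J$, then $\lambda$ vanishes on the common kernel of the evaluations at the $p_i$. It is therefore a linear combination of these evaluations. $\square$

We now prove Theorem A.

**Theorem 1.4.** *Assume that (1.1) holds with $r\le12$ and all $w_i\ne0$. Then a non-zero form $\alpha x^3+\beta y^3+\gamma z^3\in T_3$ vanishes at $p_1,\dots,p_r$.*

*Proof.* By Lemma 1.3 it is enough to show that the evaluation map $T_3\to K^r$ is not injective. Suppose that it is injective, and let $V$ be its image, of dimension $10$.

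Equip $K^r$ with the non-degenerate bilinear form $(u,v)\mapsto\sum w_iu_iv_i$. By (1.1), the images of $x^3,y^3,z^3$ are orthogonal to $V$. They are linearly independent, so
$$3\le\dim V^\perp=r-10,$$
a contradiction. $\square$

**Corollary 1.5.** *If $\operatorname{rk}_{\mathbb R}(X^2Y^2Z^2)\le12$, then there is an apolar set consisting of at most $12$ real points of the curve $x^3+y^3+z^3=0$.*

*Proof.* Let $\Gamma$ be a real apolar set of least cardinality. Its weights are non-zero, so by Theorem 1.4 it lies on a real cubic $\alpha x^3+\beta y^3+\gamma z^3=0$.

If $\alpha\beta\gamma=0$, the real points of this cubic lie on one line. Then $I_\Gamma$ contains a non-zero linear form, contrary to Lemma 1.3. Hence $\alpha\beta\gamma\ne0$.

Now rescale the coordinates by the real cube roots of $\alpha,\beta,\gamma$. This preserves $J$, hence apolarity, and takes the cubic to $x^3+y^3+z^3=0$. $\square$

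## 2. Functions on the Fermat cubic

Let $E\subseteq\mathbb P^2$ be the smooth curve $x^3+y^3+z^3=0$, defined over $\mathbb R$. The line $x=0$ meets $E$ transversally at the three points
$$O=[0,1,-1],\qquad P=[0,1,-\omega],\qquad \overline P=[0,1,-\overline\omega],$$
where $\omega$ is a primitive cube root of unity. At each of them $x/y$ is a local parameter.

Define two real rational functions on $E$ by
$$s:=-\frac{y+z}{x}=\frac{x^2}{y^2-yz+z^2},\qquad t:=s\cdot\frac{y-z}{x}.$$
The two expressions for $s$ agree because $y^3+z^3=-x^3$ on $E$. Dividing the identity
$$4(y^2-yz+z^2)=(y+z)^2+3(y-z)^2$$
by $x^2$ and multiplying by $s^2$, we obtain
$$3t^2=4s-s^4.\tag{2.1}$$

**Lemma 2.2.** *Let $H$ be the divisor cut on $E$ by $y=0$. The following assertions hold.*

*i) The functions $s,s^2,t$ are regular outside $P,\overline P$, and have poles of order at most $2$ at these two points.*

*ii) $\operatorname{Tr}_H(s)=\operatorname{Tr}_H(s^2)=\operatorname{Tr}_H(t)=0$.*

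*iii) On $E(\mathbb R)$ one has $0\le s\le 8/5$ and $|t|\le1$.*

*Proof.* The first expression for $s$ shows that it is regular where $x\neq0$ and has simple poles at $P$ and $\overline P$. The second shows that it is regular at $O$. Together with (2.1), this proves i).

On $H$ we have $s=-z/x$ and $t=s^2$. At the three points of $H$ the function $s$ takes the values $1,\omega,\omega^2$. This proves ii).

Since $[1,0,0]\notin E$, the form $y^2-yz+z^2$ is positive on $E(\mathbb R)$, so $s\ge0$ there. Then (2.1) gives $s^3\le4<(8/5)^3$. Finally,
$$3(1-t^2)=s^4-4s+3=(s-1)^2(s^2+2s+3)\ge0.\qquad\square$$

By permuting the coordinates we obtain three functions
$$s_x=s=-\frac{y+z}{x},\qquad s_y=-\frac{z+x}{y},\qquad s_z=-\frac{x+y}{z}.$$
Each is regular and non-negative on $E(\mathbb R)$.

**Lemma 2.3.** *On $E(\mathbb R)$ one has $s_x+s_y+s_z\ge2$.*

*Proof.* Divide the identity
$$(y+z)(z+x)(x+y)=yz(y+z)+zx(z+x)+xy(x+y)+2xyz$$
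by $xyz$. The result is the equality of rational functions
$$s_x+s_y+s_z=2+s_xs_ys_z.$$
The last product is non-negative on $E(\mathbb R)$. $\square$

## 3. Apolar sets on the Fermat cubic

We first attach a divisor of degree $3$ to a real apolar divisor of degree $12$.

**Lemma 3.1.** *Let $D$ be an effective divisor of degree $12$ on $E$ whose support is an apolar subset of $E(\mathbb R)$. Then there is an effective divisor $B$ of degree $3$, invariant under complex conjugation and disjoint from $\{P,\overline P\}$, such that*
$$\operatorname{Tr}_D(f)=\operatorname{Tr}_B(f)\qquad\text{for }f=s,\ s^2,\ t.\tag{3.1.1}$$

*Proof.* We begin by working over $\mathbb R$. The sections $x^3$ and $y^3$ have no common zero on $E$. For every line bundle $\mathcal L$ they therefore give an exact Koszul sequence
$$0\longrightarrow\mathcal L(-6)\longrightarrow\mathcal L(-3)^{\oplus2}\xrightarrow{\ (x^3,\,y^3)\ }\mathcal L\longrightarrow0.$$
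Let $\delta_{\mathcal L}\colon H^0(\mathcal L)\to H^1(\mathcal L(-6))$ be its connecting map.

Take $\mathcal L=\mathcal O_E(D)$, and let $\tau\in H^0(\mathcal L)$ be a section with divisor $D$. We claim that $\delta_{\mathcal L}(\tau)=0$.

Let $e\in H^0(\mathcal L^{-1}(6))$. Multiplication by $e$ maps the Koszul sequence of $\mathcal L$ to that of $\mathcal O_E(6)$. Hence
$$e\cdot\delta_{\mathcal L}(\tau)=\delta_{\mathcal O_E(6)}(e\tau)\in H^1(\mathcal O_E).$$
Since $E$ is a plane curve, $e\tau$ is the restriction of a sextic form. This form vanishes on the support of $D$, so it lies in $J$ by Lemma 1.3. As $z^3=-x^3-y^3$ on $E$, it follows that
$$e\tau\in x^3H^0(\mathcal O_E(3))+y^3H^0(\mathcal O_E(3)).$$
Thus $e\cdot\delta_{\mathcal L}(\tau)=0$ for every $e$. The canonical bundle of $E$ is trivial, so Serre duality proves the claim.

Consequently there are real sections $a,b$ of $\mathcal L(-3)$, a line bundle of degree $3$, such that
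$$\tau=x^3a+y^3b.$$
At the non-real points $P$ and $\overline P$ the section $x$ vanishes, while $\tau$ does not. Therefore $b$ does not vanish at either point. In particular $b\ne0$. Let $B$ be its divisor.

We now pass to $\mathbb C$. The rational function
$$h:=\frac{\tau}{y^3b}=1+\Big(\frac xy\Big)^3\frac ab$$
has divisor $D-B-3H$. The differential $dh/h$ vanishes to order at least $2$ at $P$ and at $\overline P$.

Let $f$ be one of $s,s^2,t$. By Lemma 2.2 i), the differential $f\,dh/h$ is regular at $P$ and $\overline P$, and $f$ is regular at every other point. The residue theorem gives
$$\operatorname{Tr}_D(f)-\operatorname{Tr}_B(f)-3\operatorname{Tr}_H(f)=0.$$
The last term is zero by Lemma 2.2 ii). $\square$

We next show that the identities (3.1.1) lead to a contradiction.

**Theorem 3.2.** *Every apolar subset of $E(\mathbb R)$ has at least $13$ points.*

*Proof.* Suppose that $\Gamma\subseteq E(\mathbb R)$ is apolar and has at most $12$ points. By increasing the multiplicity of one point, we obtain an effective divisor $D$ of degree $12$ with support $\Gamma$. Lemma 2.3 yields
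$$\operatorname{Tr}_D(s_x)+\operatorname{Tr}_D(s_y)+\operatorname{Tr}_D(s_z)\ge24.$$
Permutations of the coordinates preserve both $E$ and $J$, so we may assume that
$$S:=\operatorname{Tr}_D(s)\ge8.$$

Let $B$ be the divisor given by Lemma 3.1, and put $m:=8/5$. If all the points of $B$ were real, Lemma 2.2 iii) would give $S=\operatorname{Tr}_B(s)\le3m<8$. Hence
$$B=Q_0+Q+\overline Q,$$
with $Q_0$ real and $Q$ non-real. Write
$$s_0:=s(Q_0)\in[0,m],\qquad \xi:=s(Q)=p+iq,\qquad\theta:=t(Q),$$
with $p,q\in\mathbb R$. The identities (3.1.1) become
$$2p=S-s_0,\qquad 2(p^2-q^2)=\operatorname{Tr}_D(s^2)-s_0^2,\qquad 2\operatorname{Re}\theta=\operatorname{Tr}_D(t)-t(Q_0).\tag{3.2.1}$$

Since $|t|\le1$ at real points, the third identity gives
$$|\operatorname{Re}\theta|\le\frac{13}{2}.\tag{3.2.2}$$
We will deduce from the first two that $|\operatorname{Re}\theta|>7$.

The first identity gives $p\ge(8-m)/2=16/5$. Since $s^2\le ms$ at real points, the second gives
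$$2(p^2-q^2)\le mS-s_0^2=2mp+s_0(m-s_0)\le2mp+\frac{m^2}{4}.$$
Therefore
$$q^2\ge p(p-m)-\frac{m^2}{8}\ge\frac{16}{5}\cdot\frac85-\frac{8}{25}=\frac{24}{5}.$$

Set $\rho:=i\xi^2/\sqrt3$. Its real part is $-2pq/\sqrt3$, so
$$(\operatorname{Re}\rho)^2=\frac43\,p^2q^2\ge\frac43\cdot\frac{256}{25}\cdot\frac{24}{5}=\frac{8192}{125}>64.\tag{3.2.3}$$

On the other hand, evaluating (2.1) at $Q$ gives
$$(\theta-\rho)(\theta+\rho)=\theta^2+\frac{\xi^4}{3}=\frac{4\xi}{3}.$$
The two factors differ by $2\rho$, so one of them has absolute value at least $|\rho|$. The other then has absolute value at most
$$\frac{4|\xi|}{3|\rho|}=\frac{4}{\sqrt3\,|\xi|}\le\frac{4}{\sqrt3\,p}<1.$$
Thus $\theta$ is at distance less than $1$ from $\rho$ or from $-\rho$. By (3.2.3), $|\operatorname{Re}\theta|>7$, which contradicts (3.2.2). $\square$

## 4. The real rank

We can now prove Theorem B.

**Theorem 4.1.** $\operatorname{rk}_{\mathbb R}(X^2Y^2Z^2)=13$.

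*Proof.* Corollary 1.5 and Theorem 3.2 show that the real rank is at least $13$.

The opposite inequality is due to [C–K–O–V]. We include an identity with $4+6+3=13$ summands that proves it:
$$\begin{aligned}360\,X^2Y^2Z^2={}&\sum_{\varepsilon,\varepsilon'=\pm1}(X+\varepsilon Y+\varepsilon'Z)^6\\&-2\sum_{\varepsilon=\pm1}\Big((X+\varepsilon Y)^6+(Y+\varepsilon Z)^6+(Z+\varepsilon X)^6\Big)\\&+4\,(X^6+Y^6+Z^6).\end{aligned}\tag{4.1.1}$$
The right-hand side is symmetric and is even in each variable. Its coefficients of $X^6$, $X^4Y^2$ and $X^2Y^2Z^2$ are $4-8+4=0$, $60-60=0$ and $4\cdot90=360$, respectively. $\square$

The theorem also determines the optimal size of a finite difference formula.

**Corollary 4.2.** *The least $r$ for which there are nodes $v_1,\dots,v_r\in\mathbb R^2$ and real weights $w_i$ such that*
$$\frac{\partial^4u}{\partial x^2\partial y^2}(0,0)=\sum_{i=1}^rw_i\,u(v_i)$$
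*for every polynomial $u(x,y)$ of degree at most $6$ is $13$.*

*Proof.* After homogenizing with $z$, the left-hand side becomes $4\lambda$. So the possible sets of nodes are the real apolar sets that avoid the line $z=0$. Theorem 4.1 gives $r\ge13$, and it remains to find such a set with $13$ points.

For real linear forms $l_1,l_2,l_3$, let $I$ be the ideal of $2\times2$ minors of
$$\begin{pmatrix}l_1&l_2&l_3\\x^3&y^3&z^3\end{pmatrix}.$$
Clearly $I\subseteq J$. When $I$ has codimension $2$, the Hilbert–Burch theorem gives the resolution
$$0\longrightarrow T(-5)\oplus T(-7)\longrightarrow T(-4)^{\oplus3}\longrightarrow I\longrightarrow0.$$
These ideals are therefore saturated, and they define a flat family of schemes of length $13$.

For $(l_1,l_2,l_3)=(x,y,z)$, the scheme consists of the $13$ distinct real points with coordinates in $\{0,1,-1\}$. These are the points appearing in (4.1.1). For all nearby real triples the scheme still consists of $13$ distinct real points, and it is apolar by Lemma 1.3.

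A point of such a scheme on the line $z=0$ must satisfy $l_3=0$ and $x^3l_2=y^3l_1$. For a general triple, the single point $z=l_3=0$ does not satisfy the second equation. Hence a general real triple near $(x,y,z)$ gives the required nodes. $\square$

**Remark 4.3.** The upper bound of [C–K–O–V] holds in every number of variables, in the form
$$\operatorname{rk}_{\mathbb R}(X_0^2\cdots X_n^2)\le\frac{3^{n+1}-1}{2}.$$
It is an equality for $n=1$ by [B–C–G], and for $n=2$ by Theorem 4.1. Our argument does not decide whether it is an equality for $n\ge3$.
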